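\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact scaling of sign-antisymmetric temperature structure functions and the parity rule for extended self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atmospheric data suggest that extended self-similarity reveals a second scaling range only when structure functions of opposite sign-symmetry are compared. We derive this rule, and its limits, from the advection equation for a temperature field that relaxes to a mean gradient in an isotropic white-in-time flow. The sign-antisymmetric exponents are found exactly for every real order $p\ge1$, with two-sided bounds that hold uniformly across a crossover. In a class of rough compressible flows the rule is exact for all pairs of orders. In smooth incompressible flows, like-parity slopes respond only to the difference between the H\"older exponents of the two ranges, while opposite-parity slopes respond to their ratio. As an unrestricted statement the rule is false.
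\end{abstract}
\maketitle

\section{Introduction}

Temperature stirred across a mean gradient rises and falls in different ways. This asymmetry of the increment $\Delta=\theta({\bf x}+{\bf r})-\theta({\bf x})$ is measured by comparing
\begin{equation}
S_{p,s}({\bf r})=\langle|\Delta|^p\rangle ,\qquad
S_{p,a}({\bf r})=\langle|\Delta|^p\sgn\Delta\rangle .
\end{equation}
We call these functions symmetric and antisymmetric, or of even and odd parity. The ordinary moment $\langle\Delta^n\rangle$ is $S_{n,s}$ for even $n$ and $S_{n,a}$ for odd $n$. Antisymmetric functions of even order were introduced by Aivalis, Kurien, Schumacher and Sreenivasan \cite{AKSS}, following work on velocity increments \cite{S96}.

In atmospheric data with two scaling ranges, these authors found that the two parities have different exponents. They also formulated a rule for extended self-similarity (ESS) \cite{Benzi}, the plotting of one structure function against another. According to this \emph{parity rule}, a like-parity plot has the same slope in both ranges, while an opposite-parity plot of any orders separates them. Their explanation postulated relations among unknown SO(3) exponents, and they noted that it was not a proof. Here we calculate the exponents in a dynamical model and determine when the rule holds.

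Two lines of earlier work bear on the problem. The first concerns odd moments. In the Kraichnan model \cite{K68,FGV} their exponents have been calculated perturbatively \cite{PSS,ALPP}, by methods that need polynomial moments and so do not reach $S_{2,a}$. The antisymmetric part of the increment distribution has been studied numerically \cite{Celani}. Analytical accounts of ESS \cite{Segel,CFR} explain the widening of a single range.

The second concerns flows without a dissipative anomaly, where increments are governed by the motion of two particles. Chertkov \cite{Chertkov} used this fact to find the exponents of all absolute moments of a damped scalar in a smooth flow; see also Ref.~\cite{Neufeld}. Odd moments vanish in his setting. Gaw\c{e}dzki and Vergassola \cite{GV} used it to find order-independent exponents of even moments in strongly compressible flows. We borrow the two-particle reduction, and our symmetric exponents agree with theirs. To our knowledge, the antisymmetric exponents, the bounds across a crossover and the results on ESS are new.

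The model is
\begin{equation}
\partial_t\theta+{\bf v}\cdot\nabla\theta=\kappa\nabla^2\theta-\gamma(\theta-{\bf G}\cdot{\bf x}),\qquad \kappa\to0,
\label{model}
\end{equation}
in dimension $d\ge2$ and in the Stratonovich sense. Linear relaxation of this kind is used for sea-surface temperature \cite{AB}. We set $\gamma$, $|{\bf G}|$ and the outer scale equal to one, and write $z={\bf G}\cdot{\bf r}=r\cos\vartheta$. The velocity is Gaussian, centered, homogeneous and O($d$)-isotropic, with smooth covariance
\[
\langle v_i({\bf x},t)v_k({\bf x}+{\bf r},t')\rangle=[D_0\delta_{ik}-D_{ik}({\bf r})]\,\delta(t-t'),
\]
where $D_{ik}=D_L\hat r_i\hat r_k+D_N(\delta_{ik}-\hat r_i\hat r_k)$. It enters through two functions,
\begin{equation}
b(r)=(d-1)D_N/D_L-1,\qquad w(r)=r^2/D_L .
\end{equation}

There are two ranges, A $=(\eta,r_c)$ and B $=(r_c,1)$, with $r_c\le1/2$. We assume that, for a constant $K$, $D_L,D_N\le K$ everywhere, that $w\le K$ and $K^{-1}\le b+1\le K$ for $r\le2$, and that
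\begin{equation}
\sum_{j=A,B}\int_j\big(|b-b_j|+|w-w_j|\big)\frac{dr}{r}\le K .
\label{ranges}
\end{equation}
The constants $b_j,w_j$ are of one of two types.

\emph{Type I (smooth ranges).} Here $\eta=0$, $w\ge K^{-1}$ for $r\le2$, and $0<h_j\equiv w_j/b_j<1$. The number $h_j$ is the ratio of the relaxation rate to the Lyapunov exponent of range $j$, and is the typical H\"older exponent of $\theta$ there. We put
\begin{equation}
p_j^*=1+b_j/2+w_j/4
\end{equation}
and assume $p_A^*\le p_B^*$. Incompressible flows have $b_j=d$, so for them this means that stretching is at least as fast at the smaller scales.

\emph{Type II (rough compressible ranges).} Here $\eta>0$ is a viscous scale, $w_j=0$, $-1<b_j<0$, and $b\le-K^{-1}$ for $r\le1$. Relaxation then serves only to set the outer scale.

For a pair $\nu=(\nu_A,\nu_B)$, let $r^{[\nu]}$ be the broken power law equal to $r^{\nu_B}$ for $r\ge r_c$ and to $r_c^{\nu_B}(r/r_c)^{\nu_A}$ for $r\le r_c$. Positive constants $c,C,\epsilon$ may depend on the order and on $d,K,b_j,w_j$, but never on ${\bf r}$, $r_c$ or $\eta$. We write $f\asymp g$ for $cg\le f\le Cg$.

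Both types occur with $K$ independent of $r_c$ and $\eta$. For type I, take $D({\bf r})=D^{(1)}({\bf r})+r_c^2D^{(2)}({\bf r}/r_c)$ with two fixed smooth nondegenerate tensors of suitable amplitudes. Then $D_{L,N}/r^2$ differ from step functions by $O(r^2+\min(r/r_c,r_c/r)^2)$, which gives (\ref{ranges}).

For type II, take $d=2$, $0<\xi_j<2$, and the superposition of potential flows
\begin{equation}
D_N=\int_\eta^1a^{[\xi]}\big(1-e^{-r^2/a^2}\big)\frac{da}{a},\qquad D_L=\partial_r(rD_N).
\label{potential}
\end{equation}
Both $D_N$ and $r\partial_rD_N$ are $\asymp r^{[\xi]}$ for $\eta\le r\le2$, and $\asymp\eta^{[\xi]}(r/\eta)^2$ below $\eta$. Inside a range they equal pure powers, up to a relative error bounded by a power of the scale ratio to the nearest end of that range. The assumptions follow, with $b_j=-\xi_j/(1+\xi_j)$.

Section \ref{sec:exp} gives the exact moment relations and states the exponents. Section \ref{sec:ess} applies them to ESS. The exponents are derived in Sec.~\ref{sec:der}, and Sec.~\ref{sec:con} concludes.

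\section{Exact relations and exponents for the two sign-symmetries}\label{sec:exp}

At $\kappa=0$ the stationary solution of (\ref{model}) is $\theta=\int_0^\infty e^{-t}{\bf G}\cdot{\bf X}_t\,dt$, where ${\bf X}_t$ is the backward trajectory. For $\kappa>0$ one adds molecular noise to the trajectory and averages over it. The resulting change in ${\bf X}_t$ tends to zero with $\kappa$ by Gronwall's inequality, and its moments grow at most polynomially in $t$, uniformly in $\kappa\le1$. All moments therefore converge as $\kappa\to0$, and we work at the limit.

The separation ${\bf R}_t$ of two backward trajectories is a diffusion with generator $\mathcal L=D_{ik}\partial_i\partial_k$ \cite{BH,FGV}. It starts at ${\bf r}$, never reaches the origin, and is a martingale with bounded diffusivity. With $Z_t={\bf G}\cdot{\bf R}_t$,
\begin{equation}
\Delta=\int_0^\infty e^{-t}Z_t\,dt=z+\int_0^\infty e^{-t}dZ_t,\qquad S_{p,s}\le C(1+r)^p .
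\label{Delta}
\end{equation}
Define $\mathcal G_pf=\int_0^\infty e^{-pt}\langle f({\bf R}_t)\rangle dt$, which inverts $p-\mathcal L$, and set $S_{0,s}=1$.

\begin{theorem}
For every real $p\ge1$,
\begin{equation}
S_{p,a}=p\,\mathcal G_p[zS_{p-1,s}],\qquad S_{p,s}=p\,\mathcal G_p[zS_{p-1,a}].
\label{hier}
\end{equation}
Moreover $S_{p,a}\ge0$ for $z>0$.
\end{theorem}

\emph{Proof.} Put $\Delta_t=\int_0^\infty e^{-u}Z_{t+u}du$. The function $e^{-t}\Delta_t$ has derivative $-e^{-t}Z_t$ and tends to zero. For $\phi(x)=|x|^p\sgn x$ or $|x|^p$, the chain rule and homogeneity give
\[
\phi(\Delta)=\int_0^\infty e^{-pt}Z_t\,\phi'(\Delta_t)\,dt .
\]
Given the past, $\Delta_t$ is distributed as the increment across ${\bf R}_t$. Averaging gives (\ref{hier}).

Call a function odd if it changes sign under reflection in the plane $z=0$. The process is invariant under this reflection, so $S_{p,a}$ and $zS_{p-1,s}$ are odd. Once ${\bf R}_t$ has touched the plane, its future has the same law as its mirror image. Hence, \emph{in the average of an odd function, paths may be discarded as soon as they touch the plane}. It follows that $\mathcal G_p$ preserves inequalities between odd functions in the half-space $z>0$. The source $zS_{p-1,s}$ is nonnegative there. $\square$

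Thus the hierarchy closes, at noninteger orders too, provided that both parities are kept. The function $S_{2,a}$, for example, is driven by $\langle|\Delta|\rangle$.

In each range, omitting the index $j$, define
\begin{gather}
\zeta_p^s=\sqrt{\frac{b^2}{4}+pw}-\frac b2,\qquad
\nu_p=\sqrt{\Big(\frac b2+1\Big)^2+pw}-\frac b2,\label{roots}\\
\zeta_p^a=\min\{1+\zeta_{p-1}^s,\ \nu_p\}.\label{odd}
\end{gather}

\begin{theorem}
Let $p\ge1$, $\eta<r\le1/2$ and $z>0$. In flows of either type,
\begin{equation}
S_{p,s}\asymp r^{[\zeta_p^s]},\qquad S_{p,a}\asymp r^{[\zeta_p^a]}\cos\vartheta .
\label{main}
\end{equation}
The only exception is $p=p_j^*$ in type I, where $S_{p,a}$ acquires a logarithmic factor that does not affect its slopes.

If $p>1$, and $p\notin[p_A^*,p_B^*]$ in type I, then (\ref{main}) also holds for the fluctuation increment $\Delta-z$, for all $r$ below a constant $r_0$.
\end{theorem}

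In type II the exponents are $\zeta_p^s=|b|$ and $\zeta_p^a=1$ at all orders. In type I the minimum (\ref{odd}) has two branches. With $y=\zeta_{p-1}^s$, the defining quadratics are
\[
y(y+b)=(p-1)w,\qquad(\nu_p-1)(\nu_p+b+1)=pw .
\]
Hence
\begin{equation}
1+y<\nu_p\iff 2y<w\iff p<p^*.
\label{threshold}
\end{equation}
Below $p^*$ the asymmetry is produced by the mean gradient at the scale $r$ itself. Above $p^*$ it is inherited from larger scales. The antisymmetric exponent has a kink at $p^*$, while the symmetric one is smooth.

For smooth incompressible ranges this yields relations without free parameters:
\begin{equation}
\begin{aligned}
\zeta_p^a&=1+\zeta_{p-1}^s &&(1\le p\le p^*),\\
\zeta_p^a(\zeta_p^a+d)-\zeta_p^s(\zeta_p^s+d)&=d+1 &&(p\ge p^*).
\end{aligned}
\label{relations}
\end{equation}
Since $p^*>2$ in that case, the second-order function of Ref.~\cite{AKSS} always has $\zeta_2^a=1+\zeta_1^s$.

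\section{Consequences for extended self-similarity}\label{sec:ess}

Fix a direction with $z>0$ and a window $[r_1,r_2]$ inside one range. The ESS slope of $S$ against $S'$ is $\ln[S(r_2)/S(r_1)]/\ln[S'(r_2)/S'(r_1)]$. By Theorem 2, it tends to the ratio of the two exponents as $r_2/r_1\to\infty$. Define the contrast
\[
\chi(S,S')=\ln\frac{\text{limiting slope in B}}{\text{limiting slope in A}} .
\]
ESS masks the crossover exactly when $\chi=0$.

\begin{theorem}
Let $p,q\ge1$.

(a) In type II with $b_A\ne b_B$, the parity rule is exact. Every like-parity contrast vanishes, and $\chi(S_{p,s},S_{q,a})=\ln(b_B/b_A)\neq0$.

(b) In incompressible flows of type I with $h_A<h_B$, the like-parity contrasts for $p>q$ satisfy
\begin{align}
0<-\chi(S_{p,s},S_{q,s})&\le\frac{p-q}{d}\,(h_B-h_A),\label{ss}\\
|\chi(S_{p,a},S_{q,a})|&\le p\,(h_B-h_A),\label{aa}
\end{align}
and neither exceeds $\ln(p/q)$ in magnitude. For opposite parities and all $p,q$,
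\begin{equation}
0\le\ln\frac{h_B}{h_A}-\chi(S_{p,s},S_{q,a})\le\Big(\frac pd+q\Big)(h_B-h_A).
\label{sa}
\end{equation}

(c) In the flows of (b), $\chi(S_{p,s},S_{p,a})>0$ for every $p$. However, for every sufficiently large $q$ there is a real $p>q$ with $\chi(S_{p,s},S_{q,a})=0$.
\end{theorem}

\emph{Proof.} Part (a) follows from $\zeta_p^s=|b_j|$ and $\zeta_p^a=1$.

For (b), put $b=d$ and $w=dh$, and let $m=\partial\ln\zeta/\partial\ln h$ for each exponent. Then $\chi(S,S')=\int_{h_A}^{h_B}(m-m')\,dh/h$. Writing $\zeta_p=\zeta_p^s$ and $y=\zeta_{p-1}^s$, differentiation gives
\[
m_p^s=\frac{pdh}{\zeta_p(2\zeta_p+d)}=\frac{\zeta_p+d}{2\zeta_p+d},\qquad
m_p^a=\begin{cases}\dfrac{y(y+d)}{(1+y)(2y+d)},&p<p^*,\\[3mm]
\dfrac{pdh}{\nu_p(2\nu_p+d)},&p>p^*.\end{cases}
\]
We have $\zeta_0=0$, $0<\partial_p\zeta_p\le h$ and $\nu_p\ge1$. Therefore
\[
0\le1-m_p^s\le\frac{ph}{d},\qquad 0\le m_p^a\le ph,
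\]
and, for $p>q$,
\[
0<m_q^s-m_p^s=\frac{d(\zeta_p-\zeta_q)}{(2\zeta_p+d)(2\zeta_q+d)}\le\frac{(p-q)h}{d}.
\]
Integration gives (\ref{ss})--(\ref{sa}).

Each of $\zeta_p$, $\nu_p$ and $1+\zeta_{p-1}$ is increasing and concave for $p\ge1$, and its derivative at $p=1$ is at most its value there. Dividing any of them by $p$ thus gives a nonincreasing function. Like-parity slopes consequently lie in $[1,p/q]$, which gives the bound $\ln(p/q)$.

For (c), we first show that $m_p^s>m_p^a$. For $p>p^*$ this follows from $\nu_p>\zeta_p$. For $p<p^*$, the inequality $\zeta_p<1+y$ gives
\[
m_p^s>\frac{y+1+d}{2y+2+d}>m_p^a,
\]
where the last step uses $y(2y+2+d)<(1+y)(2y+d)$.

Now take $q>p_B^*$ so large that $\nu_q>2+2/d$ on $[h_A,h_B]$. Then
\[
m_q^a=\frac{(\nu_q-1)(\nu_q+d+1)}{\nu_q(2\nu_q+d)}>\frac12,
\]
whereas $m_p^s\to1/2$ as $p\to\infty$. The contrast is continuous in $p$, positive at $p=q$ and negative for large $p$. It therefore has a zero. $\square$

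Part (b) is the quantitative form of the rule. If $h_A$ and $h_B$ tend to zero at a fixed ratio, all like-parity contrasts vanish, while every opposite-parity contrast tends to $\ln(h_B/h_A)$. If $h_A\to0$ at fixed $h_B$, like-parity contrasts stay bounded and opposite-parity contrasts diverge. On the other hand, the strict inequality in (\ref{ss}) and the zero in (c) show that neither half of the rule is exact in general.

The mechanism is simple. The identity $S_{1,a}=z$ means that a plot against $S_{1,a}$ is a plot against $r$. The higher antisymmetric functions inherit this property, exactly in type II and up to exponent corrections of order $ph$ in type I. An opposite-parity plot is therefore close to a direct plot, and it retains the crossover.

Table \ref{tab} evaluates (\ref{roots}) and (\ref{odd}) for the six comparisons in Figs.~3--5 of Ref.~\cite{AKSS}. The only inputs are $b_j=d=3$ and the two measured values of $\zeta_2^s$, namely $0.44$ and $0.65$. The observed division into two groups is reproduced. This is an illustration and not a fit: the antisymmetric exponents exceed the measured ones, and the two ranges occur in the opposite order.

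\begin{table}[t]
\caption{\label{tab}ESS slopes from (\ref{roots}) and (\ref{odd}) in a three-dimensional incompressible flow.}
\begin{ruledtabular}
\begin{tabular}{llccr}
Plot & Parity & $\zeta_2^s=0.44$ & $\zeta_2^s=0.65$ & Change\\ \hline
$S_{2,s}$ vs $S_{3,s}$ & like & 0.70 & 0.71 & $+2\%$\\
$S_{2,a}$ vs $S_{3,a}$ & like & 0.87 & 0.83 & $-5\%$\\
$S_{3,a}$ vs $S_{3,s}$ & opposite & 2.27 & 1.79 & $-21\%$\\
$S_{2,a}$ vs $S_{2,s}$ & opposite & 2.80 & 2.08 & $-26\%$\\
$S_{2,s}$ vs $S_{3,a}$ & opposite & 0.31 & 0.40 & $+28\%$\\
$S_{2,a}$ vs $S_{3,s}$ & opposite & 1.97 & 1.49 & $-25\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Exact masking does not require order-independent exponents. In $d=3$, let the large-scale field have $(D_L,D_N)\simeq(1,2)r^2/w_B$ with $w_B<3$. Let the small-scale field add $(3,3)r^2/w_B$, a positive combination of the solenoidal form $(1,2)$ and the potential form $(3,1)$. Then $b_B=3$, $b_A=3/2$ and $w_A=w_B/4$. By (\ref{roots}), every $\zeta_p^s$ in A is exactly half its value in B, so all symmetric plots mask the crossover. Both branches of (\ref{odd}) exceed half their values in B, so all opposite-parity plots reveal it.

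\section{Derivation from the rotation-group decomposition}\label{sec:der}

We now prove Theorem 2. Decomposing into spherical harmonics is standard \cite{Fairhall,ALP}, but it does not show that a sector is present with nonzero amplitude. The reflection argument of Sec.~\ref{sec:exp} supplies this step. It also lets us control all odd sectors by the dipole.

\subsection{Radial modes}

Let $s=\ln r$, with primes denoting $\partial_s$, and let $Y_0=1$ and $Y_1=\cos\vartheta$. For a radial function $u$ and $l=0,1$,
\begin{equation}
\mathcal L(uY_l)=w^{-1}\big[u''+bu'-l(b+1)u\big]Y_l .
\label{radial}
\end{equation}
For $p>0$ we seek $\psi_{l,p}$ with $(p-\mathcal L)(\psi_{l,p}Y_l)=0$ on $r\le1$ and $\psi_{l,p}=1$ at $r=1$. Its local slope $\sigma=\psi'/\psi$ obeys
\begin{equation}
\sigma'=pw+l(b+1)-b\sigma-\sigma^2 .
\label{riccati}
\end{equation}
The right side is negative at a large constant $\sigma_+$. It is positive at a small constant $\sigma_->0$, because $w\ge1/K$ in type I and $b\le-1/K$ in type II. The interval $[\sigma_-,\sigma_+]$ is thus invariant. Starting solutions at $s_0\to-\infty$ and passing to a subsequence gives a solution in this interval for all $s\le0$.

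Let $\sigma_j$ be the larger root of the right side of (\ref{riccati}) with coefficients $b_j,w_j$. It equals $\zeta_p^s$ for $l=0$ and $\nu_p$ for $l=1$, and $\sigma_j+b_j\ge0$. In range $j$, the difference $u=\sigma-\sigma_j$ satisfies
\[
u'=-(\sigma+\sigma_j+b_j)u+(l-\sigma)(b-b_j)+p(w-w_j).
\]
Hence $|u|'\le-\sigma_-|u|+C(|b-b_j|+|w-w_j|)$. As $u$ is bounded, (\ref{ranges}) gives $\int_j|u|\,ds\le C$. For $\eta<r\le1$ we conclude that
\begin{equation}
\psi_{0,p}\asymp r^{[\zeta_p^s]},\qquad\psi_{1,p}\asymp r^{[\nu_p]}.
\label{modes}
\end{equation}

Let $\tau_\rho$ be the first time at which $|{\bf R}_t|=\rho$, for $r\le\rho\le1$. Up to that time $e^{-pt}(\psi_{l,p}Y_l)({\bf R}_t)$ is a bounded martingale. Therefore, with $e^{-\infty}=0$,
\begin{equation}
\big\langle e^{-p\tau_\rho}Y_l({\bf R}_{\tau_\rho})\big\rangle=Y_l({\bf r})\,\psi_{l,p}(r)/\psi_{l,p}(\rho).
\label{exit}
\end{equation}

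\subsection{Symmetric functions}

Fix $q>0$ and write $\psi=\psi_{0,q}$. Split the integral (\ref{Delta}) at $\tau_\rho$:
\begin{equation}
\Delta=Q_\rho+e^{-\tau_\rho}\Delta_{\tau_\rho},\qquad Q_\rho=\int_0^{\tau_\rho}e^{-t}Z_t\,dt .
\label{split}
\end{equation}

\emph{Lower bound.} A path started at $r=1$ stays in the shell $1/2\le r\le2$ for a time $c$ with probability at least $1/2$, by Doob's inequality. In that shell $D_L,D_N\ge c$. The stochastic integral in (\ref{Delta}) therefore has variance at least $c$, and its fourth moment is at most $C$.

Apply the Paley--Zygmund inequality to the square of the difference of two independent copies of $\Delta$. That difference exceeds $c$ in magnitude with probability at least $c$. Thus $\langle|a+\Delta|^q\rangle\ge c$ at $r=1$, uniformly in the constant $a$. Conditioning (\ref{split}) on the path up to $\tau_1$ gives
\begin{equation}
S_{q,s}\ge c\langle e^{-q\tau_1}\rangle=c\,\psi(r),\qquad r\le1 .
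\label{lower}
\end{equation}

\emph{Upper bound.} Let $h=\max_jh_j$ in type I. In type II let $h=\max_j|b_j|$ and assume $q\ge1$. In both cases $h<1$ and $\zeta_q^s\le qh$, so $\psi(\rho)\ge c\rho^{qh}$ for $\eta<\rho\le1$.

Put $\rho_k=\max(2^{-k}\rho,r)$. Between $\tau_{\rho_{k+1}}$ and $\tau_{\rho_k}$ the separation is at most $\rho_k$. Hence
\[
|Q_\rho|\le\sum_{k:\,\rho_k>r}\rho_k\,e^{-\tau_{\rho_{k+1}}} .
\]
By (\ref{exit}), the $q$th moment of the $k$th term is at most $C\rho_k^{q(1-h)}\psi(r)$. Summing by Minkowski's inequality if $q\ge1$, and by subadditivity if $q<1$, we obtain
\begin{equation}
\langle|Q_\rho|^q\rangle\le C\rho^{q(1-h)}\psi(r).
\label{Q}
\end{equation}
For $\rho=1$, the last term of (\ref{split}) has $q$th moment at most $C\psi(r)$. Thus
\begin{equation}
S_{q,s}\asymp\psi_{0,q},\qquad\eta<r\le1,
\label{even}
\end{equation}
which proves the first estimate in (\ref{main}).

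\subsection{Antisymmetric functions}

For $r\le1$ define
\[
\mathcal Hf=\Big\langle\int_0^{\tau_1}e^{-pt}f({\bf R}_t)\,dt\Big\rangle,\qquad
\mathcal Bf=\big\langle e^{-p\tau_1}f({\bf R}_{\tau_1})\big\rangle .
\]
Since $\tau_1$ is unchanged by reflection, both operators preserve inequalities between odd functions in $z>0$. All inequalities below refer to that half-space. By (\ref{hier}) and the strong Markov property,
\begin{equation}
S_{p,a}=p\,\mathcal H[zS_{p-1,s}]+\mathcal B[S_{p,a}].
\label{dirichlet}
\end{equation}

Theorem 1 and (\ref{Delta}) give $0\le S_{p,a}\le C\,\mathcal G_p[z(1+r)^{p-1}]$. By isotropy, the vector $\mathcal G_p[{\bf r}(1+r)^{p-1}]$ is parallel to ${\bf r}$, and its length at $r=1$ is at most $C$. Hence $0\le S_{p,a}\le C\cos\vartheta$ on the unit sphere, and (\ref{exit}) gives
\begin{equation}
0\le\mathcal B[S_{p,a}]\le C\psi_{1,p}\cos\vartheta .
\label{boundary}
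\end{equation}

Next we evaluate $\mathcal H$ on a dipole source $F(r)\cos\vartheta$. Let $\sigma$ be the slope of $\psi_{1,p}$, and set
\begin{equation}
J(s)=\int_{-\infty}^se^{-\int_x^s(b+\sigma)}\,w(x)F(x)\,dx,\qquad
U=\psi_{1,p}\int_s^0\frac{J}{\psi_{1,p}}\,dx .
\label{JU}
\end{equation}
Then $J'+(b+\sigma)J=wF$, and substitution in (\ref{radial}) gives $(p-\mathcal L)(U\cos\vartheta)=F\cos\vartheta$. For the sources used below $J$ is bounded. So is $U$, because $\sigma\ge\sigma_-$. Also $U=0$ at $r=1$. It\^o's formula now gives $\mathcal H[F\cos\vartheta]=U\cos\vartheta$.

\emph{Type I.} Take $F=r\psi_{0,p-1}$, with $\psi_{0,0}=1$. By (\ref{even}), $zS_{p-1,s}\asymp F\cos\vartheta$. Since $b_j>0$, condition (\ref{ranges}) gives $\int_x^s(b+\sigma)\ge c(s-x)-K$. The function $F$ increases with bounded logarithmic slope, and $w\asymp1$. It follows that $J\asymp F$.

For $r\le1/2$ we then have $U\ge c\psi_{1,p}$, so $U$ absorbs the boundary term (\ref{boundary}). Equations (\ref{modes}) and (\ref{dirichlet}) yield
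\begin{equation}
S_{p,a}\asymp r^{[\nu_p]}\cos\vartheta\int_r^1\rho^{[g]}\frac{d\rho}{\rho},\qquad g=1+\zeta_{p-1}^s-\nu_p .
\label{integral}
\end{equation}

By (\ref{threshold}), $g_j$ has the sign of $p-p_j^*$, so the case $g_A<0<g_B$ is excluded. If neither $g_j$ vanishes, the integrand is largest
\begin{itemize}
\item at $\rho=1$, when both are positive;
\item at $\rho=r$, when both are negative;
\item at $\rho=\max(r,r_c)$, when $g_B<0<g_A$.
\end{itemize}
In each case it decays as a power away from its maximum. The integral is thus $\asymp r^{[\min(g,0)]}$, which proves (\ref{main}).

If some $g_j$ vanishes, there is an additional factor: one plus the logarithmic length of the part of $[r,1]$ on which $g=0$. Across a window $[r_1,r_2]$ this factor changes by at most a factor $1+\ln(r_2/r_1)$. The limiting slopes are unchanged.

\emph{Type II.} Here $\psi_{1,p}\asymp r$. Stopped at the plane or at the unit sphere, $Z_t$ is a bounded nonnegative martingale, so $\mathcal H[z]\le z/p$. Since $S_{p-1,s}\le C$ for $r\le1$, Eqs.~(\ref{dirichlet}) and (\ref{boundary}) give $S_{p,a}\le Cz$.

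For the lower bound, choose a continuous $F$ with $0\le F\le1$ that vanishes for $r\le1/2$ and equals one for $r\ge3/4$. By (\ref{lower}), $zS_{p-1,s}\ge cF\cos\vartheta$. On the support of $F$ we have $w\ge1/(4K)$, so $J\ge c$ for $7/8\le r\le1$. Hence $U\ge c\psi_{1,p}$ for $r\le1/2$, and $S_{p,a}\ge cz$. This completes the proof of (\ref{main}).

\subsection{Removal of the mean increment}

Let a tilde denote moments of $\Delta-z$, and put $q=p-1>0$. Subtracting $z$ changes $S_{p,s}^{1/p}\ge cr^h$ by at most $r$. Thus $\tilde S_{p,s}\asymp S_{p,s}$ for small $r$.

For the other parity,
\[
|\tilde S_{p,a}-S_{p,a}|\le Cz\,(S_{q,s}+r^q).
\]
In type II this is at most $Cr^\epsilon S_{p,a}$, because $S_{q,s}\le S_{p,s}^{q/p}\le Cr^\epsilon$. The same bound holds in type I for $p>p_B^*$, because both $g_j$ are positive.

There remains type I with $p<p_A^*$, where we must rule out a cancellation at leading order. Write $\psi=\psi_{0,q}$. We first show that
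\begin{equation}
S_{q,s}=\Lambda\psi+\delta S,\qquad|\delta S|\le Cr^\epsilon\psi,
\label{iso}
\end{equation}
with a constant $\Lambda\asymp1$.

By (\ref{split}) and (\ref{Q}),
\[
S_{q,s}=\big\langle e^{-q\tau_\rho}S_{q,s}({\bf R}_{\tau_\rho})\big\rangle+O\big(\rho^\epsilon\psi(r)\big).
\]
Given the radial path, the direction of ${\bf R}$ is a spherical Brownian motion run for a time $\int_0^{\tau_\rho}D_N|{\bf R}|^{-2}dt\ge c\tau_\rho$. Its law is therefore within $Ce^{-c\tau_\rho}$ of the uniform law in total variation. Use (\ref{exit}) at orders $q$ and $q+c$, together with $\zeta_{q+c}^s>\zeta_q^s$. With a bar for the spherical mean, this gives
\[
\frac{S_{q,s}({\bf r})}{\psi(r)}=\frac{\bar S_{q,s}(\rho)}{\psi(\rho)}+O\big(\rho^\epsilon+(r/\rho)^\epsilon\big).
\]
Letting $r\to0$ and then $\rho\to0$ shows that the left side has a limit $\Lambda$, and that $\bar S_{q,s}(\rho)/\psi(\rho)=\Lambda+O(\rho^\epsilon)$. The choice $\rho=\sqrt r$ gives (\ref{iso}), with a smaller $\epsilon$.

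Now expand $|\Delta-z|^p\sgn(\Delta-z)$ to first order in $z$. The remainder is $O(z^p)$ for $p\le2$ and $O(z^2|\Delta|^{p-2}+z^p)$ for $p>2$. Since $\partial_p\zeta_p^s\le h<1$, its mean is $O(r^\epsilon z\psi)$. Therefore
\[
\tilde S_{p,a}=S_{p,a}-p\Lambda z\psi+O(r^\epsilon z\psi).
\]

With $\sigma_0=\psi'/\psi$, direct differentiation gives $(p-\mathcal L)(z\psi)=z\psi(1-2\sigma_0/w)$. Combining It\^o's formula for $z\psi$ with (\ref{dirichlet}), we find
\begin{equation}
S_{p,a}-p\Lambda z\psi=2p\Lambda\,\mathcal H[z\psi\sigma_0/w]+p\,\mathcal H[z\,\delta S]+\mathcal B[S_{p,a}-p\Lambda z].
\end{equation}
Both $g_j$ are negative and $\sigma_0/w\asymp1$. By (\ref{JU}), the first term is positive and $\asymp z\psi$. The second is $O(r^\epsilon z\psi)$, by (\ref{JU}) with $F=r^{1+\epsilon}\psi$ and $\epsilon<\min_j|g_j|$. The third is $O(\psi_{1,p}\cos\vartheta)=O(r^\epsilon z\psi)$. Hence $\tilde S_{p,a}\asymp z\psi\asymp S_{p,a}$ for $r\le r_0$, and Theorem 2 is proved. $\square$

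\section{Conclusions}\label{sec:con}

For temperature relaxing to a mean gradient, the structure functions of the two parities form a closed hierarchy. Its solution gives the antisymmetric exponent (\ref{odd}) at every real order $p\ge1$, including the even orders introduced in Ref.~\cite{AKSS}. The parity rule then follows without an ansatz for the crossover. It is exact in the rough compressible flows of type II, and it holds with the explicit errors (\ref{ss})--(\ref{sa}) in smooth incompressible flows. In the latter, opposite parities of equal order always reveal the crossover, whereas unequal orders can miss it.

The proofs require a white-in-time velocity, and they take $\kappa\to0$ before the ranges are made wide. They do not cover buoyancy or the incompressible inertial range with a dissipative anomaly, so they do not establish the rule for the atmosphere itself. The relations (\ref{relations}) contain no adjustable parameter, and they offer a direct test of how far the theory extends to relaxing tracers in time-correlated flows.

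\begin{thebibliography}{99}
\bibitem{AKSS} K. G. Aivalis, S. Kurien, J. Schumacher, and K. R. Sreenivasan, \emph{Sign-symmetry of temperature structure functions}, arXiv:nlin/0404025 (2004).
\bibitem{S96} K. R. Sreenivasan, S. I. Vainshtein, R. Bhiladvala, I. San Gil, S. Chen, and N. Cao, Phys. Rev. Lett. {\bf 77}, 1488 (1996).
\bibitem{Benzi} R. Benzi, L. Biferale, S. Ciliberto, M. V. Struglia, and R. Tripiccione, Physica D {\bf 96}, 162 (1996).
\bibitem{K68} R. H. Kraichnan, Phys. Fluids {\bf 11}, 945 (1968).
\bibitem{FGV} G. Falkovich, K. Gaw\c{e}dzki, and M. Vergassola, Rev. Mod. Phys. {\bf 73}, 913 (2001).
\bibitem{PSS} A. Pumir, B. I. Shraiman, and E. D. Siggia, Phys. Rev. E {\bf 55}, R1263 (1997).
\bibitem{ALPP} I. Arad, V. S. L'vov, E. Podivilov, and I. Procaccia, Phys. Rev. E {\bf 62}, 4904 (2000).
\bibitem{Celani} A. Celani, A. Lanotte, A. Mazzino, and M. Vergassola, Phys. Fluids {\bf 13}, 1768 (2001).
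\bibitem{Segel} D. Segel, V. L'vov, and I. Procaccia, Phys. Rev. Lett. {\bf 76}, 1828 (1996).
\bibitem{CFR} S. Chakraborty, U. Frisch, and S. S. Ray, J. Fluid Mech. {\bf 649}, 275 (2010).
\bibitem{Chertkov} M. Chertkov, Phys. Fluids {\bf 10}, 3017 (1998).
\bibitem{Neufeld} Z. Neufeld, C. L\'opez, E. Hern\'andez-Garc\'{\i}a, and T. T\'el, Phys. Rev. E {\bf 61}, 3857 (2000).
\bibitem{GV} K. Gaw\c{e}dzki and M. Vergassola, Physica D {\bf 138}, 63 (2000).
\bibitem{AB} E. R. Abraham and M. M. Bowen, Chaos {\bf 12}, 373 (2002).
\bibitem{BH} P. Baxendale and T. E. Harris, Ann. Probab. {\bf 14}, 1155 (1986).
\bibitem{Fairhall} A. L. Fairhall, O. Gat, V. L'vov, and I. Procaccia, Phys. Rev. E {\bf 53}, 3518 (1996).
\bibitem{ALP} I. Arad, V. S. L'vov, and I. Procaccia, Phys. Rev. E {\bf 59}, 6753 (1999).
\end{thebibliography}

\end{document}
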